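\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the asymptotics for the twisted eta-product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P82, 11P55}
\keywords{circle method, partitions, dilogarithm, minor arcs, sign changes}

\begin{document}

\begin{abstract}
Bridges, Franke and Garnowski determined the asymptotic behavior of the coefficients of $(\zeta q;q)_\infty^{-1}$ for roots of unity $\zeta$. We give a short, self-contained proof of their theorem. The minor arcs are handled by dominated convergence and the compactness of the circle, with no Farey dissection. The argument uses no arithmetic property of $\zeta$, so it also settles their open problem of treating all $\zeta$ with $|\zeta|=1$.
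\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $p(n)$ for the number of partitions of $n$. Hardy and Ramanujan \cite{HR} created the circle method in their proof that
\begin{equation}\label{E:HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\exp\left(\pi\sqrt{\frac{2n}{3}}\right),\qquad n\to\infty .
\end{equation}
If a partition with $m$ parts is given the weight $\zeta^m$, then $p(n)$ is replaced by a polynomial $Q_n(\zeta)$. Its generating function is the \emph{twisted eta-product}
\[
\sum_{n\ge0}Q_n(\zeta)q^n=\frac{1}{(\zeta q;q)_\infty},\qquad\text{where}\quad (u;q)_\infty:=\prod_{m\ge0}(1-uq^m).
\]
Let $p(a,b,n)$ count the partitions of $n$ in which the number of parts is $a$ modulo $b$, and put $\zeta_b:=e^{2\pi i/b}$. By orthogonality,
\begin{equation}\label{E:orth}
p(a,b,n)=\frac1b\sum_{j=0}^{b-1}\zeta_b^{-ja}Q_n\big(\zeta_b^j\big).
\end{equation}

Bridges, Franke and Garnowski \cite{BFG} found asymptotic formulas for $Q_n(\zeta)$ at roots of unity, and deduced from \eqref{E:orth} that differences of the numbers $p(a,b,n)$ oscillate in the following way. Here $\Li_2(z):=\sum_{\ell\ge1}z^\ell/\ell^2$, and all powers and logarithms in this paper are principal.

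\begin{theorem}[\cite{BFG}]\label{T:signs}
Suppose that $b\ge5$ and $a_1\not\equiv a_2\pmod b$. Define real numbers $\lambda_1,\lambda_2,\beta$ and $B>0$ by
\[
\lambda_1+i\lambda_2=\sqrt{\Li_2(\zeta_b)},\qquad
Be^{i\beta}=\frac{\zeta_b^{-a_1}-\zeta_b^{-a_2}}{b}\sqrt{\frac{(1-\zeta_b)(\lambda_1+i\lambda_2)}{\pi}}.
\]
Then, as $n\to\infty$,
\[
p(a_1,b,n)-p(a_2,b,n)=Bn^{-\frac34}e^{2\lambda_1\sqrt n}\Big(\cos\big(\beta+2\lambda_2\sqrt n\big)+o(1)\Big).
\]
\end{theorem}

The formulas for $Q_n(\zeta)$ behind this result form the main theorem of that paper \cite[Theorem 17]{BFG}. We give a much shorter proof of them, which works for every $\zeta$ on the unit circle. They are stated in Theorem \ref{T:main} below.

Earlier, Wright \cite{Wright} had treated $\zeta>0$, and Boyer and Goh \cite{BG} and Parry \cite{Parry} had treated $|\zeta|<1$. The proof in \cite{BFG} adapts Parry's. It uses a Farey dissection of order about $\sqrt n$, so it must approximate the product near $e^{2\pi ih/k}$ uniformly for $k$ up to that size. This is the bulk of the work. It involves separate treatments of small and large $k$, a uniform complex Euler--Maclaurin formula, partial summation, and averaged bounds for the sums $\sum_{m\le M}e^{im\theta}/m$. The case in which $|\zeta|=1$ but $\zeta$ is not a root of unity is left open in \cite[Remark 4]{BFG}, and we know of no later treatment.

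Our observation is that no uniformity in $k$ is needed. On the circle $|q|=e^{-x}$, the $\ell$-th term of
\begin{equation}\label{E:Lambert}
-\sum_{m\ge1}\Log(1-\zeta q^m)=\sum_{\ell\ge1}\frac{\zeta^\ell}{\ell\,(q^{-\ell}-1)}
\end{equation}
has modulus at most $1/(\ell^2x)$. After multiplying by $x$, we may therefore take limits term by term as $q$ tends, in any manner, to a fixed point of the unit circle. If the required minor arc bound failed, it would fail along a sequence converging to one such point, and the termwise limit rules this out.

\begin{remark}
The other ingredients of the circle method below are not new. The bound $1/(\ell^2x)$ is familiar from elementary proofs of \eqref{E:HR} such as Newman's \cite{Newman}, where the term $\ell=1$ alone supplies the saving. The radius of integration, the saddle points and the inequality contained in \eqref{E:identity} are as in \cite{Parry,BFG}. Euler--Maclaurin summation is the standard tool for $q$-products near a fixed root of unity; see \cite{BCMO,BFG,GZ}.

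One must also know which roots of unity give the major arcs. The answer is due to Boyer and Goh \cite{BG} (see also Boyer and Parry \cite{BP}) and is quoted in \cite{BFG}. We include a short proof, so that we rely on nothing beyond textbook analysis.
\end{remark}

Section 2 contains the classical formulas we use and the comparison of dilogarithms. In Section 3 we state the main theorem and derive Theorem \ref{T:signs}. Section 4 proves the main theorem from two lemmas, and Section 5 proves the lemmas.

\section{Preliminaries}

\subsection{Classical formulas}
Let $K(y):=\frac12\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part of $y$. If $f\in C^2[\alpha,\infty)$ and $f$ and $f''$ decay exponentially, then two integrations by parts on each unit interval give the Euler--Maclaurin formula
\begin{equation}\label{E:EM}
\sum_{m\ge0}f(m+\alpha)=\int_\alpha^\infty f(y)\,dy+\frac{f(\alpha)}2+\int_0^\infty K(y)f''(y+\alpha)\,dy .
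\end{equation}
Stirling's formula with remainder \cite[Chapter 2, \S4]{Remmert} states that, for $\alpha>0$,
\begin{equation}\label{E:Stirling}
\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}=\Big(\alpha-\frac12\Big)\log\alpha-\alpha+\int_0^\infty\frac{K(y)}{(y+\alpha)^2}\,dy .
\end{equation}

\subsection{An elementary identity}
For $L,t\in\C$ with $t\ne0$, we have
\begin{equation}\label{E:identity}
\re(t)\re\left(\frac{L^2}{t}\right)=(\re L)^2-\frac{\big(\im(L\bar t\,)\big)^2}{|t|^2}.
\end{equation}
Indeed, if $L$ and $t$ have arguments $\mu$ and $\nu$, this is $\cos\nu\cos(2\mu-\nu)=\cos^2\mu-\sin^2(\mu-\nu)$.

\subsection{The dilogarithm on the unit circle}
Put
\[
\psi(\theta):=\re\sqrt{\Li_2(e^{i\theta})},\qquad \Psi_k(\theta):=\frac{\psi(k\theta)}{k},\qquad c:=\psi(0)=\frac{\pi}{\sqrt6}.
\]
The function $\psi$ is continuous, even and $2\pi$-periodic, with $\psi(\pi)=0$, and $0\le\Psi_k\le c/k$. To compare the $\Psi_k$ we need only one further fact.

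\begin{lemma}\label{L:slope}
The function $\psi(\pi-\varphi)/\varphi$ is strictly increasing for $0<\varphi\le\pi$, and it exceeds $\frac{9c}{10\pi}$ there.
\end{lemma}

\begin{proof}
Put $x:=\varphi^2/\pi^2$ and $\sigma_m:=\sum_{j\ge0}(2j+1)^{-2m}$. The standard Fourier series for the real and imaginary parts, and the product formula for the cosine, give
\[
\Li_2\big(e^{i(\pi-\varphi)}\big)=\frac{\varphi^2}{4}-\frac{\pi^2}{12}+i\varphi\,v(x),\qquad
v(x):=\frac1\varphi\int_0^\varphi\log\Big(2\cos\frac s2\Big)ds=\log2-\sum_{m\ge1}\frac{\sigma_mx^m}{m(2m+1)} .
\]
Since $\Li_2(1)$ is real, $v(1)=0$.

We first show that $v^2$ is convex on $[0,1]$. Let $g:=-v'$, so that $g,g'>0$ on $[0,1)$. The coefficient of $x^m$ in $g-2(1-x)g'$ is
\[
\frac{2m+1}{2m+3}\,\sigma_{m+1}-\frac{2m+2}{2m+5}\,\sigma_{m+2}.
\]
For $m=0$ this equals $\frac{\pi^2}{24}-\frac{\pi^4}{240}>0$. For $m\ge1$ it is positive because the first fraction exceeds the second and $\sigma_{m+1}>\sigma_{m+2}$. Hence $2(1-x)g'<g$, so $g(x)\sqrt{1-x}$ decreases, and $v(x)=\int_x^1g\le2(1-x)g(x)$. It follows that $vg'<g^2$, that is, $(v^2)''>0$.

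Now let $\rho=\rho(x):=\psi(\pi-\varphi)^2/\varphi^2$. The number $X=\re\sqrt{U+iV}$ satisfies $4X^2(X^2-U)=V^2$, which here becomes
\[
\rho\left(\frac{\pi^2}{3}-\varphi^2+4\psi(\pi-\varphi)^2\right)=v(x)^2 .
\]
Thus $\rho\to\rho_0:=3(\log2)^2/\pi^2=0.1460\ldots$ as $x\to0$, and the equation can be rewritten as
\begin{equation}\label{E:rho}
\frac{v(x)^2-v(0)^2}{\pi^2x}+\rho(1-4\rho)=\frac{\rho-\rho_0}{3x}.
\end{equation}
As $x\to0$, the left side tends to $\rho_0(1-4\rho_0)-\frac{\log2}{12}>0.060-0.058>0$. Hence $\rho(x)>\rho_0$ for small $x$. For a fixed number $\rho>\rho_0$, the left side of \eqref{E:rho} increases with $x$, by convexity, while the right side strictly decreases. So the continuous function $\rho(x)$ takes each value above $\rho_0$ at most once. By the intermediate value theorem, it is strictly increasing on $(0,1]$. Finally, $\rho_0>0.135=\left(\frac{9c}{10\pi}\right)^2$.
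\end{proof}

\begin{proposition}[cf.\ \cite{BG,BP}]\label{P:phases}
There is a unique $\theta_{13}\in(0,\frac{2\pi}3)$ at which $\Psi_1=\Psi_3$, and a unique $\theta_{23}\in(\frac{2\pi}3,\pi)$ at which $\Psi_2=\Psi_3$. For $0\le\theta\le\pi$, the maximum of $\Psi_k(\theta)$ over $k\ge1$ is positive. It is attained only at
\[
k=1\ \text{ if }\theta<\theta_{13},\qquad k=3\ \text{ if }\theta_{13}<\theta<\theta_{23},\qquad k=2\ \text{ if }\theta>\theta_{23},
\]
and exactly at $k\in\{j,3\}$ if $\theta=\theta_{j3}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:slope}, $\psi$ is strictly decreasing on $[0,\pi]$, and
\begin{equation}\label{E:lower}
\psi(\theta)\ge\frac{9c}{10}\Big(1-\frac\theta\pi\Big)\qquad(0\le\theta\le\pi).
\end{equation}
For $0\le\theta\le\frac{2\pi}3$ we have $\theta\le2\theta\le2\pi-\theta$, and therefore
\begin{equation}\label{E:double}
\psi(2\theta)\le\psi(\theta).
\end{equation}

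Suppose first that $\theta=\pi-\varphi$ with $0\le\varphi\le\frac\pi3$. Then
\[
\Psi_1=\psi(\pi-\varphi),\qquad\Psi_2=\tfrac12\psi(2\varphi),\qquad\Psi_3=\tfrac13\psi(\pi-3\varphi),\qquad\Psi_4=\tfrac14\psi(4\varphi).
\]
By \eqref{E:lower}, $\Psi_2+\Psi_3\ge\frac{9c}{20}$, so $\max(\Psi_2,\Psi_3)>\frac c5\ge\Psi_k$ for $k\ge5$. By \eqref{E:double}, $\Psi_4\le\frac12\Psi_2$. By Lemma \ref{L:slope}, $\Psi_1<\Psi_3$ unless $\varphi=0$, in which case $\Psi_1=0$. This leaves $k=2$ and $k=3$. As $\theta$ runs from $\frac{2\pi}3$ to $\pi$, the difference $\Psi_2-\Psi_3$ increases strictly from $\frac12\Psi_1(\frac{2\pi}3)-\Psi_3(\frac{2\pi}3)<0$ to $\frac c2$.

Suppose next that $0\le\theta\le\frac{2\pi}3$. Then $\Psi_1\ge\frac{3c}{10}>\Psi_k$ for $k\ge4$ by \eqref{E:lower}, and $\Psi_2\le\frac12\Psi_1$ by \eqref{E:double}. This leaves $k=1$ and $k=3$. On $[0,\frac\pi3]$ we have $\Psi_1\ge\frac{3c}5>\Psi_3$. On $[\frac\pi3,\frac{2\pi}3]$ the difference $\Psi_1-\Psi_3$ decreases strictly, and we saw above that it is negative at $\frac{2\pi}3$.
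\end{proof}

Numerically, $\theta_{13}=2.06672\ldots$ and $\theta_{23}=2.36170\ldots$ \cite{BG}. We do not use these values.

\section{Main results and applications}

\subsection{Twisted eta-products}
Fix $\zeta=e^{i\theta}$. Since $Q_n$ has real coefficients, we may assume that $0\le\theta\le\pi$. Put
\[
\omega_{h,k}(\zeta):=\prod_{j=1}^k\big(1-\zeta\zeta_k^{jh}\big)^{\frac jk-\frac12}.
\]
For roots of unity $\zeta$, the following is the main theorem of \cite{BFG}.

\begin{theorem}\label{T:main}
The following hold as $n\to\infty$.

\noindent\textup{(1)} If $0<\theta<\theta_{13}$, then
\[
Q_n(\zeta)\sim\frac{\sqrt{1-\zeta}\,\Li_2(\zeta)^{\frac14}}{2\sqrt\pi\,n^{\frac34}}\exp\Big(2\sqrt{\Li_2(\zeta)}\sqrt n\Big).
\]
\textup{(2)} If $\theta_{23}<\theta<\pi$, then
\[
Q_n(\zeta)\sim\frac{(-1)^n\sqrt{1-\zeta}\,\Li_2(\zeta^2)^{\frac14}}{2\sqrt{2\pi}\,n^{\frac34}}\exp\Big(\sqrt{\Li_2(\zeta^2)}\sqrt n\Big).
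\]
\textup{(3)} If $\theta_{13}<\theta<\theta_{23}$ and $\theta\ne\frac{2\pi}3$, then
\[
Q_n(\zeta)\sim\big(\zeta_3^{-n}\omega_{1,3}(\zeta)+\zeta_3^{-2n}\omega_{2,3}(\zeta)\big)\frac{\Li_2(\zeta^3)^{\frac14}}{2\sqrt{3\pi}\,n^{\frac34}}\exp\Big(\frac23\sqrt{\Li_2(\zeta^3)}\sqrt n\Big).
\]
\textup{(4)} If $\theta=\frac{2\pi}3$, then
\[
Q_n(\zeta_3)\sim\frac{\zeta_3^{-2n}(1-\zeta_3^2)^{\frac16}(1-\zeta_3)^{\frac12}\,\Gamma(\frac13)}{2(6\pi n)^{\frac23}}\exp\left(\frac{2\pi}3\sqrt{\frac n6}\right).
\]
\end{theorem}

\begin{remark}
The arXiv text of \cite{BFG} has $\zeta_k^{-jh}$ in the definition of $\omega_{h,k}$. This is a misprint, which would interchange $\omega_{1,3}$ and $\omega_{2,3}$ in (3). The sign above agrees with \cite{Parry,BP}, and with the computation for case (4) in \cite{BFG}.
\end{remark}

All four cases come from one formula, which also covers $\theta=0,\theta_{13},\theta_{23},\pi$. For $|\xi|=1$, let $L_\xi:=\frac1k\sqrt{\Li_2(\zeta^k)}$ if $\xi$ is a root of unity of order $k$, and $L_\xi:=0$ if $\xi$ is not a root of unity. In both cases
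\begin{equation}\label{E:L}
L_\xi^2=\sum_{\substack{\ell\ge1\\ \xi^\ell=1}}\frac{\zeta^\ell}{\ell^2},\qquad \re L_\xi\ge0,\qquad |L_\xi|<2 .
\end{equation}
Let $\lambda:=\max_\xi\re L_\xi=\max_k\Psi_k(\theta)>0$, and call $\xi$ \emph{dominant} if $\re L_\xi=\lambda$. Proposition \ref{P:phases} lists the finitely many dominant points. For $|u|=1$, $\alpha>0$ and $\xi$ of order $k$, put
\[
\gamma(u,\alpha;s):=\begin{cases}(1-u)^{\alpha-\frac12}&\text{if }u\ne1,\\[3pt] \dfrac{\Gamma(\alpha)}{\sqrt{2\pi}}\,s^{\alpha-\frac12}&\text{if }u=1,\end{cases}
\qquad\quad A_\xi(t):=\prod_{j=1}^k\gamma\Big(\zeta\xi^j,\frac jk;kt\Big).
\]
Thus $A_\xi(t)$ is a nonzero constant times $t^\kappa$, for a real $\kappa$ with $|\kappa|\le\frac12$.

\begin{theorem}\label{T:general}
For every $\theta\in[0,\pi]$ we have, as $n\to\infty$,
\[
Q_n(\zeta)=\sum_{\xi\ \mathrm{dominant}}(1+o(1))\,\xi^{-n}A_\xi\left(\frac{L_\xi}{\sqrt n}\right)\frac{\sqrt{L_\xi}}{2\sqrt\pi\,n^{\frac34}}\,e^{2L_\xi\sqrt n}.
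\]
\end{theorem}

\subsection{Application to differences of partition functions}

\begin{proof}[Proof of Theorem \ref{T:signs}]
Since $b\ge5$, inequality \eqref{E:lower} gives $\lambda_1=\psi(\frac{2\pi}b)\ge\frac{27c}{50}>\frac c2$. So $\lambda_1$ exceeds every value of every $\Psi_k$ with $k\ge2$, and in particular $\frac{2\pi}b<\theta_{13}$. Also $\lambda_1>\Psi_1(\frac{2\pi j}b)$ for $2\le j\le b-2$, because $\psi$ is strictly decreasing on $[0,\pi]$. For these $j$, Theorem \ref{T:general} and conjugation give $Q_n(\zeta_b^j)=o(n^{-3/4}e^{2\lambda_1\sqrt n})$. When we subtract two instances of \eqref{E:orth}, the term $j=0$ cancels, and the terms $j=1$ and $j=b-1$ are conjugate. Therefore
\[
p(a_1,b,n)-p(a_2,b,n)=\frac2b\re\Big(\big(\zeta_b^{-a_1}-\zeta_b^{-a_2}\big)Q_n(\zeta_b)\Big)+o\Big(n^{-\frac34}e^{2\lambda_1\sqrt n}\Big),
\]
and Theorem \ref{T:main} (1) completes the proof.
\end{proof}

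\subsection{Examples}
Theorem \ref{T:general} includes the two modular cases.

\begin{example}
For $\zeta=1$, the only dominant point is $1$, with $L_1=\pi/\sqrt6$ and $A_1(t)=\sqrt{t/(2\pi)}$. This gives \eqref{E:HR}. For $\zeta=-1$, the only dominant point is $-1$, with $L_{-1}=\pi/\sqrt{24}$ and $A_{-1}(t)=1$. This gives the known formula
\[
Q_n(-1)\sim\frac{(-1)^n}{2\cdot24^{\frac14}\,n^{\frac34}}\exp\left(\pi\sqrt{\frac n6}\right).
\]
\end{example}

\section{Proof of Theorems \ref{T:main} and \ref{T:general}}

Write $F(q):=(\zeta q;q)_\infty^{-1}$. We use two lemmas, each of which concerns a single fixed point $\xi$. The first is crude, but it allows $q$ to approach $\xi$ tangentially.

\begin{lemma}\label{L:crude}
Fix $\xi$ with $|\xi|=1$. As $t\to0$ in the half-plane $\re t>0$,
\[
\re(t)\log\big|F(\xi e^{-t})\big|=\re(t)\re\left(\frac{L_\xi^2}{t}\right)+o(1).
\]
\end{lemma}

\begin{lemma}\label{L:sharp}
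Fix a root of unity $\xi$ and $0<\varepsilon<1$. As $t\to0$ in the sector $\re t\ge\varepsilon|t|$,
\[
F(\xi e^{-t})\sim A_\xi(t)\exp\left(\frac{L_\xi^2}{t}\right).
\]
\end{lemma}

Both are proved in Section 5.

\begin{proof}[Proof of Theorem \ref{T:general}]
By Cauchy's formula, $Q_n(\zeta)$ is the mean value of $F(q)q^{-n}$ on the circle $|q|=e^{-\lambda/\sqrt n}$. The \emph{major arc} at a dominant point $\xi$ is the part of this circle given by
\[
q=\xi e^{-t},\qquad t=\frac{L_\xi+iy}{\sqrt n},\qquad -1\le y\le1 .
\]
These arcs are disjoint for large $n$. Let $\mathfrak m_n$ be the rest of the circle.

\smallskip
\emph{Minor arcs.} We claim that there is a $\delta>0$ such that, for all large $n$,
\begin{equation}\label{E:minor}
\log|F(q)|\le(\lambda-\delta)\sqrt n\qquad(q\in\mathfrak m_n).
\end{equation}
If not, there are points $q_n\in\mathfrak m_n$, for $n$ in an infinite set, with $\liminf n^{-1/2}\log|F(q_n)|\ge\lambda$. After passing to a subsequence, $q_n$ converges to a point $\xi$ of the unit circle. Write $q_n=\xi e^{-t_n}$ with $t_n\to0$ and $\re t_n=\lambda/\sqrt n$. By Lemma \ref{L:crude} and \eqref{E:identity},
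\begin{equation}\label{E:limit}
\frac{\lambda}{\sqrt n}\log|F(q_n)|=(\re L_\xi)^2-\frac{\big(\im(L_\xi\bar t_n)\big)^2}{|t_n|^2}+o(1).
\end{equation}
The left side has lower limit at least $\lambda^2$, so $\xi$ must be dominant. Then $t_n=(L_\xi+iy_n)/\sqrt n$ with $y_n$ real, and $|y_n|>1$ because $q_n\in\mathfrak m_n$. Since $|L_\xi|<2$, the subtracted term in \eqref{E:limit} is
\[
\frac{\lambda^2y_n^2}{|L_\xi+iy_n|^2}\ge\frac{\lambda^2}{9}.
\]
The right side of \eqref{E:limit} is thus at most $\frac89\lambda^2+o(1)$, a contradiction. This proves \eqref{E:minor}. As $|q^{-n}|=e^{\lambda\sqrt n}$, the set $\mathfrak m_n$ contributes $O(e^{(2\lambda-\delta)\sqrt n})$, which is negligible compared with each term in the theorem.

\smallskip
\emph{Major arcs.} Let $\xi$ be dominant and put $L:=L_\xi$. On its arc we have $\re t\ge\frac\lambda3|t|$ and
\[
\frac{L^2}{t}+nt=2L\sqrt n-\frac{\sqrt n\,y^2}{L+iy}.
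\]
By Lemma \ref{L:sharp}, the contribution $\frac{\xi^{-n}}{2\pi\sqrt n}\int_{-1}^1F(\xi e^{-t})e^{nt}\,dy$ of the arc equals
\[
\frac{\xi^{-n}}{2\pi\sqrt n}\,A_\xi\left(\frac L{\sqrt n}\right)e^{2L\sqrt n}\int_{-1}^1(1+o(1))\,\frac{(L+iy)^\kappa}{L^\kappa}\exp\left(-\frac{\sqrt n\,y^2}{L+iy}\right)dy,
\]
where the $o(1)$ is uniform in $y$. Substitute $y=n^{-1/4}\tau$. Since $\re\frac1{L+iy}\ge\frac\lambda9$, the integrand is $O(e^{-\lambda\tau^2/9})$. By dominated convergence, the integral is asymptotic to
\[
n^{-\frac14}\int_{-\infty}^\infty e^{-\tau^2/L}\,d\tau=n^{-\frac14}\sqrt{\pi L}.
\]
This gives the term of the theorem belonging to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In cases (1), (2) and (3), Proposition \ref{P:phases} shows that the dominant points are the roots of unity $\xi=\zeta_k^h$ of order $k=1$, $2$ and $3$, respectively. In each case $\zeta^k\ne1$, so $A_\xi(t)=\omega_{h,k}(\zeta)$, and this equals $\sqrt{1-\zeta}$ for $k\le2$. Theorem \ref{T:general} now gives (1) and (2). It also gives (3), once we check that the two terms cannot cancel. Since $\im\zeta>0$,
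\[
\left|\frac{\omega_{1,3}(\zeta)}{\omega_{2,3}(\zeta)}\right|=\left|\frac{\zeta-\zeta_3}{\zeta-\overline{\zeta_3}}\right|^{\frac13}<1,
\]
so $\zeta_3^{-n}\omega_{1,3}(\zeta)+\zeta_3^{-2n}\omega_{2,3}(\zeta)$ is indeed bounded away from zero.

In case (4), the dominant points are $\zeta_3$ and $\zeta_3^2$, both with $L_\xi=\frac{\pi}{3\sqrt6}$. Here $A_{\zeta_3}(t)$ is a constant times $t^{1/6}$, whereas
\[
A_{\zeta_3^2}(t)=\frac{\Gamma(\frac13)}{\sqrt{2\pi}}\,(3t)^{-\frac16}(1-\zeta_3^2)^{\frac16}(1-\zeta_3)^{\frac12}.
\]
So the term $\xi=\zeta_3$ is smaller by a factor $O(n^{-1/6})$, and (4) follows from
\[
\frac1{\sqrt{2\pi}}\left(\frac{\pi}{\sqrt{6n}}\right)^{-\frac16}\left(\frac{\pi}{3\sqrt6}\right)^{\frac12}\frac1{2\sqrt\pi\,n^{\frac34}}=\frac1{2(6\pi n)^{\frac23}}.\qedhere
\]
\end{proof}

\section{Proof of Lemmas \ref{L:crude} and \ref{L:sharp}}

\subsection{Proof of Lemma \ref{L:crude}}
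Put $x:=\re t$. By \eqref{E:Lambert} and \eqref{E:L}, the quantity $x\log|F(\xi e^{-t})|-x\re(L_\xi^2/t)$ is the real part of
\[
\sum_{\ell\ge1}\frac{x\,\zeta^\ell}{\ell}\left(\frac1{\xi^{-\ell}e^{\ell t}-1}-\frac{1_{\xi^\ell=1}}{\ell t}\right).
\]
Both denominators inside the parentheses have modulus at least $\ell x$, so the $\ell$-th term has modulus at most $2/\ell^2$. For fixed $\ell$, the expression in parentheses is bounded near $t=0$, so the $\ell$-th term tends to $0$. By dominated convergence, the sum tends to $0$. \qed

\subsection{Proof of Lemma \ref{L:sharp}}
Let $\xi$ have order $k$. Grouping the factors of $F$ by residue classes modulo $k$, and using \eqref{E:L}, we get
\[
F(\xi e^{-t})=\prod_{j=1}^k\big(\zeta\xi^je^{-jt};e^{-kt}\big)_\infty^{-1},\qquad \sum_{j=1}^k\Li_2(\zeta\xi^j)=kL_\xi^2 .
\]
It therefore suffices to prove, for fixed $|u|=1$ and $\alpha>0$, that
\begin{equation}\label{E:factor}
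\big(ue^{-\alpha s};e^{-s}\big)_\infty^{-1}\sim\gamma(u,\alpha;s)\exp\left(\frac{\Li_2(u)}s\right)
\end{equation}
as $s\to0$ in the sector. We then take $u=\zeta\xi^j$, $\alpha=j/k$ and $s=kt$.

Let $f(y):=-\Log(1-ue^{-sy})$ for $y>0$. Termwise integration gives $\int_0^\infty f(y)\,dy=\Li_2(u)/s$. By \eqref{E:EM}, the left side of \eqref{E:factor} is the exponential of
\begin{equation}\label{E:three}
\frac{\Li_2(u)}s+\left(\frac{f(\alpha)}2-\int_0^\alpha f(y)\,dy\right)+\int_0^\infty K(y)f''(y+\alpha)\,dy .
\end{equation}
We have $f''(y)=H(sy)/y^2$, where
\[
H(w):=\frac{w^2ue^{-w}}{(1-ue^{-w})^2}.
\]
In the sector, $H$ is continuous, tends to $0$ at infinity, and tends to $1_{u=1}$ at the origin. Hence it is bounded there. By dominated convergence, the last integral in \eqref{E:three} tends to $1_{u=1}\int_0^\infty K(y)(y+\alpha)^{-2}\,dy$.

If $u\ne1$, then $f(y)=-\Log(1-u)+o(1)$ uniformly on $(0,\alpha]$. The middle term of \eqref{E:three} then tends to $(\alpha-\frac12)\Log(1-u)$, which proves \eqref{E:factor}.

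If $u=1$, then $f(y)=-\Log s-\log y+o(1)$ uniformly on $(0,\alpha]$. The middle term is then
\[
\Big(\alpha-\frac12\Big)(\Log s+\log\alpha)-\alpha+o(1),
\]
and \eqref{E:factor} follows from \eqref{E:Stirling}. \qed

\end{document}
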